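\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\IPsi}{I_\Psi}
\newcommand{\IPsih}{I_{\hat\Psi}}
\newcommand{\IntOI}{\int_0^\infty}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\renewcommand{\Re}{\mathtt{Re}}
\renewcommand{\Im}{\mathtt{Im}}

\title{The law of exponential functionals of L\'evy processes on a deterministic horizon -- spectral expansions and an arcsine law}
\author{Claude}
\date{Autonomous unpublished manuscript}

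\begin{document}
\maketitle

\begin{abstract}
We determine the joint law of a L\'evy process $\xi$ and its exponential functional $\int_0^te^{-\xi_s}ds$ at a fixed time, for every symmetric $\xi$. The joint complex moments are given by an absolutely convergent spectral integral, written explicitly in terms of the characteristic exponent $\psi$. We also diagonalise the operator $\psi(D)+e^x$. Its spectrum is always purely absolutely continuous, and its multiplicity at $\lambda$ is the number of components of $\{\psi<\lambda\}$. This carries Yor's solution and the Kontorovich--Lebedev transform from Brownian motion to all symmetric L\'evy processes. For asymmetric processes with completely monotone jumps we expand the real joint moments as a series plus an integral. For arbitrary L\'evy processes we obtain a L\'evy--Khintchine type formula for the joint law, and an identity in law which has Sparre Andersen's equivalence principle as a limit. The latter shows that the universal half-negative moment found by Palmowski, Sariev and Savov is an arcsine law.
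\end{abstract}

\section{Introduction, background and motivation}

Given a real-valued L\'evy process $\xi$ with L\'evy--Khintchine exponent $\Psi$, consider
\[
\IPsi(t):=\int_0^te^{-\xi_s}ds,\qquad t>0.
\]
When $t$ is replaced by an independent exponential time, the law of this variable is known for every $\xi$: Patie and Savov \cite{PS18} computed its Mellin transform through Bernstein-gamma functions, see also the surveys \cite{BY05,MS25}. Asian options and processes in random environment require a fixed $t$, and here much less is available. For Brownian motion with drift the law was found by Yor \cite{Yor92}. Its spectral form, which rests on the diagonalisation of $-d^2/dx^2+e^x$ by the Kontorovich--Lebedev transform, is discussed in \cite{Lin04,MY05,MC94}. For processes with jumps, the literature offers positive integer moments \cite{SV18}, series for the complex moments when $\xi$ is a subordinator \cite{BS21,PSS}, and large-time asymptotics \cite{MS23,PS18}. In addition, Palmowski, Sariev and Savov \cite{PSS} showed that, if $\xi$ is not a compound Poisson process and $\hat\Psi$ is the exponent of $-\xi$, then
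\begin{equation}\label{eq:PSS1}
\int_0^t\Eb\bigl[\IPsi^{-z}(s)\bigr]\Eb\bigl[\IPsih^{z-1}(t-s)\bigr]ds=\frac{\pi}{\sin\pi z},\qquad \Re(z)\in(0,1),
\end{equation}
and hence, for symmetric $\xi$,
\begin{equation}\label{eq:PSS2}
\Eb\bigl[\IPsi^{-1/2}(t)\bigr]=t^{-1/2}.
\end{equation}
They observe that \eqref{eq:PSS2} resembles the distribution-free identities for symmetric random walks, and suggest that \eqref{eq:PSS1} has a direct explanation. They leave open the extension of their expansions from subordinators to processes which move in both directions.

Our main aim is to solve the fixed-time problem for all symmetric L\'evy processes, with no assumption on the L\'evy measure. Theorem \ref{thm:moments} expresses the joint Mellin transform of $e^{\xi_t}$ and $\IPsi(t)$ as a spectral integral, of which \eqref{eq:PSS2} is the value at one point. Theorem \ref{thm:spectral} gives the complete spectral resolution of the generator of $\xi$ perturbed by the potential $e^x$. Under monotonicity or growth conditions on the exponent, pointwise formulae follow for the eigenfunctions, the Feynman--Kac kernel and the density of $\IPsi(t)$. Theorem \ref{thm:CM} replaces symmetry by complete monotonicity of the jumps, which covers the stable, tempered stable, variance gamma and hyperexponential models with arbitrary drift.

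Our second aim is to obtain identities which need no assumption at all. Theorem \ref{thm:LK} represents the joint law of $(\xi_t,\IPsi(t))$ through random measures which do not depend on $\xi$. Theorem \ref{thm:SA} links exponential functionals to a smoothed occupation time of the half-line. It turns \eqref{eq:PSS1} into the statement that a probability density has mass one, and \eqref{eq:PSS2} into an arcsine law.

Section \ref{sec:main} contains the notation, the statements, their relation to earlier methods, and examples. The proofs are collected in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

\subsection{Preliminary definitions and notation}

Throughout, $\xi$ is unkilled. This is no restriction, as killing at an independent time $\mathbf e_q$ only replaces $t$ by $\min\{t,\mathbf e_q\}$. We write
\[
\Eb\bigl[e^{i\theta\xi_t}\bigr]=e^{t\Psi(i\theta)}=e^{-t\psi(\theta)},\qquad\theta\in\Rb,
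\]
and recall that $\psi$ is continuous, $\Re(\psi)\ge0$ and $|\psi(\theta)|\le2(1+\theta^2)\sup_{[-1,1]}|\psi|$. The process is symmetric precisely when $\psi$ is real, and then $\psi$ is even. For $A\subset\Rb$ put $\Cb_A=\{z\in\Cb:\Re(z)\in A\}$. The unit circle is $\Tb$, logarithms are principal, and $C$ denotes a finite constant which may change from line to line.

We study the joint moments
\begin{equation}\label{def:M}
\Mc_t(a,b):=\Eb\bigl[e^{-a\xi_t}\IPsi^{-a-b}(t)\bigr],\qquad a,b\in\Cb_{[0,1)}.
\end{equation}
They are finite for every L\'evy process, see Lemma \ref{lem:apriori}. They form the bivariate Mellin transform of $(e^{\xi_t}\IPsi(t),\IPsi(t))$, so their values on any non-empty open set of real $(a,b)$ determine the law of $(\xi_t,\IPsi(t))$.

For $a,b\in\Cb_{(0,1)}$ and $\theta\in\Rb$ set
\begin{equation}\label{def:K}
K_{a,b}(\theta):=\frac{\cot\pi(a+i\theta)+\cot\pi(b-i\theta)}{2},\qquad
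k_a(\theta):=\frac{\sin2\pi a}{2(\cosh2\pi\theta-\cos2\pi a)}.
\end{equation}
Both are $\mathrm O(e^{-2\pi|\theta|})$, locally uniformly in the parameters. Moreover $K_{a,a}=2k_a$, and the even part of $K_{a,b}$ is $k_a+k_b$. By \eqref{eq:Fourier} below, $\int_\Rb K_{a,b}=1-a-b$ and $\int_\Rb k_a=\frac12-a$. Finally, let
\begin{equation}\label{def:F}
F_{a,b}(q):=\exp\Bigl(-\int_\Rb K_{a,b}(\theta)\log\bigl(q+\psi(\theta)\bigr)d\theta\Bigr),\qquad\Re(q)>0.
\end{equation}

\subsection{General identities}

The following form of the Laplace transform in time is our starting point. It involves no Wiener--Hopf factors, and for this reason it can be inverted.

\begin{lemma}\label{lem:LT}
Let $\xi$ be any L\'evy process, and let $a,b,a+b\in\Cb_{(0,1)}$. Then, for $q>0$,
\begin{equation}\label{eq:LT}
\IntOI e^{-qt}\Mc_t(a,b)\,dt=\Gamma(1-a-b)F_{a,b}(q).
\end{equation}
The limit $F_{0,b}(q):=\lim_{a\downarrow0}F_{a,b}(q)$ exists, and \eqref{eq:LT} also holds for $a=0$.
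\end{lemma}

\begin{remark}
For $a=0$ this is another way of writing the Mellin transform of \cite{PS18}. A representation close to \eqref{eq:Ftime} below appears in \cite{MS23}. Our proof uses the moment recurrence of \cite{CPY97} and a periodicity argument as in \cite{KP13}.
\end{remark}

For $\alpha\in(0,\frac12)$ the function $k_\alpha$ is positive. Let $D_\alpha$ be the Dirichlet random probability measure on $\Rb$ with parameter $2k_\alpha(\theta)d\theta$, that is, the gamma random measure with this shape measure divided by its total mass.

\begin{theorem}\label{thm:LK}
For any L\'evy process and any $t>0$, $\gamma\in\Rb$ and $\alpha\in(0,\frac12)$,
\begin{equation}\label{eq:LK}
\Eb\Bigl[e^{i\gamma\xi_t}\Bigl(\frac{e^{\xi_t/2}\IPsi(t)}{t}\Bigr)^{-2\alpha}\Bigr]
=\Eb\Bigl[\exp\Bigl(-t\int_\Rb\psi(\gamma+\theta)D_\alpha(d\theta)\Bigr)\Bigr].
\end{equation}
\end{theorem}

The left-hand side determines the law of $(\xi_t,\IPsi(t))$, and the limit $\alpha\downarrow0$ is the L\'evy--Khintchine formula.

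The next result is pathwise in nature. Put
\[
\sigma(x):=\frac{e^x}{1+e^x},\qquad G_t(x):=\int_0^t\sigma(x+\xi_r)dr,\qquad R_t(s):=\frac{\int_0^se^{\xi_r}dr}{\int_0^te^{\xi_r}dr}.
\]
Both $G_t:\Rb\to(0,t)$ and $R_t:[0,t]\to[0,1]$ are increasing bijections.

\begin{theorem}\label{thm:SA}
For any L\'evy process and any $0<s<t$,
\begin{equation}\label{eq:SA}
\exp\bigl(G_t^{-1}(s)\bigr)\stackrel{d}{=}\frac{\IPsi(s)}{\IPsih(t-s)},
\end{equation}
where the two functionals on the right are independent. Equivalently, for every $x\in\Rb$,
\begin{equation}\label{eq:SA2}
G_t(x)\stackrel{d}{=}R_t^{-1}(\sigma(x)).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:arcsine}
Let $z\in(0,1)$, and let $B$ be a Beta$(1-z,z)$ variable independent of the L\'evy process $\xi$. Then
\begin{equation}\label{eq:arcsine}
\Pb\Bigl(\int_0^t\frac{Be^{\xi_r}}{1-B+Be^{\xi_r}}\,dr\in ds\Bigr)=\frac{\sin\pi z}{\pi}\,\Eb\bigl[\IPsi^{-z}(s)\bigr]\Eb\bigl[\IPsih^{z-1}(t-s)\bigr]ds,\qquad 0<s<t.
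\end{equation}
If $\xi$ is symmetric and $z=\frac12$, this is the arcsine law on $(0,t)$.
\end{corollary}

\begin{remark}
Suppose that $\xi$ is not a compound Poisson process, replace it by $\beta\xi$ and let $\beta\to\infty$. Then \eqref{eq:SA2} becomes Sparre Andersen's equivalence \cite{SA53} between the time spent above zero and the time of the supremum, and \eqref{eq:SA} becomes the quantile identity of Wendel, Port and Dassios, see \cite{Das96}. Our proof runs two copies of $\xi$ on separate clocks, in the spirit of Rubin's construction for urns \cite{Dav90}. A different link between the arcsine law and exponential functionals, on an infinite horizon, is given in \cite{ABC19}.
\end{remark}

\begin{remark}
Integrating \eqref{eq:arcsine} over $s$ gives \eqref{eq:PSS1}. Thus \eqref{eq:PSS1} and \eqref{eq:PSS2} hold unchanged for compound Poisson processes. This corrects the expressions stated for that case in the preprint \cite{PSS}.
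\end{remark}

\subsection{Exponential functionals of symmetric L\'evy processes}

In this part $\xi$ is symmetric. For $\lambda>0$ and $a\in\Cb_{(0,1)}$ define
\begin{equation}\label{def:omega}
\begin{gathered}
E_\lambda:=\{\theta\in\Rb:\psi(\theta)<\lambda\},\qquad \omega_\lambda(a):=\int_{E_\lambda}k_a(\theta)d\theta,\\
O_\lambda(a):=\exp\Bigl(-\int_\Rb k_a(\theta)\log|\psi(\theta)-\lambda|\,d\theta\Bigr).
\end{gathered}
\end{equation}
By Fubini's theorem, $e^{-|\theta|}\log|\psi(\theta)-\lambda|$ is integrable in $\theta$ for almost every $\lambda$. We only consider such $\lambda$, and for them $\omega_\lambda$ and $O_\lambda$ are holomorphic on $\Cb_{(0,1)}$.

\begin{theorem}\label{thm:moments}
Let $\xi$ be any symmetric L\'evy process. For all $t>0$ and $a,b\in\Cb_{(0,1)}$ with $a+b\neq1$,
\begin{equation}\label{eq:joint}
\Eb\bigl[e^{-a\xi_t}\IPsi^{-a-b}(t)\bigr]=\frac{\Gamma(1-a-b)}{\pi}\IntOI e^{-\lambda t}\sin\bigl(\pi\omega_\lambda(a)+\pi\omega_\lambda(b)\bigr)O_\lambda(a)O_\lambda(b)\,d\lambda.
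\end{equation}
For all $t>0$ and $b\in\Cb_{(0,1)}$,
\begin{equation}\label{eq:marginal}
\Eb\bigl[\IPsi^{-b}(t)\bigr]=\frac{\Gamma(1-b)}{\pi}\IntOI e^{-\lambda t}\cos\bigl(\pi\omega_\lambda(b)\bigr)O_\lambda(b)\frac{d\lambda}{\sqrt\lambda}.
\end{equation}
Both integrals converge absolutely.
\end{theorem}

Since $k_{1/2}\equiv0$, the choice $b=\frac12$ in \eqref{eq:marginal} gives \eqref{eq:PSS2}. More generally, $k_{1/2+iy}=-is_y$ and $O_\lambda(\frac12+iy)=e^{i\vartheta_\lambda(y)}$ for $y\in\Rb$, with the real functions
\[
s_y(\theta):=\frac{\sinh2\pi y}{2(\cosh2\pi\theta+\cosh2\pi y)},\qquad \vartheta_\lambda(y):=\int_\Rb s_y(\theta)\log|\psi(\theta)-\lambda|\,d\theta.
\]
Mellin inversion along this line recovers the law of $\IPsi(t)$ in all cases. If the Lebesgue measure $|E_\lambda|$ does not grow too fast, the inversion can be done under the spectral integral.

\begin{corollary}\label{cor:density}
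Let $\xi$ be symmetric and $\IntOI e^{-\lambda t+\pi|E_\lambda|/4}d\lambda<\infty$. This holds for all $t>0$ if $\psi(\theta)/\theta\to\infty$ as $\theta\to\infty$. Then $\IPsi(t)$ has the continuous density
\begin{equation}\label{eq:density}
f_t(x)=\frac{1}{\pi^2\sqrt x}\IntOI\frac{e^{-\lambda t}}{\sqrt\lambda}\IntOI\cosh\Bigl(\pi\int_{E_\lambda}s_y(\theta)d\theta\Bigr)\Re\Bigl(\Gamma\bigl(\tfrac12-iy\bigr)x^{iy}e^{i\vartheta_\lambda(y)}\Bigr)dy\,d\lambda,
\end{equation}
for $x>0$, and the double integral converges absolutely.
\end{corollary}

We turn to the operator behind these formulae. The Feynman--Kac operators
\[
P_tf(x):=\Eb\bigl[f(x-\xi_t)\exp\bigl(-e^x\IPsi(t)\bigr)\bigr]
\]
form a strongly continuous semigroup $e^{-tH}$ of self-adjoint contractions on $L^2(\Rb)$. Here $H=\psi(D)+e^x$ in the sense of forms, with $D=-i\,d/dx$. Write $e_a(x)=e^{ax}$.

The function $\eta(a):=\tan\pi(\frac14-a)$ maps $\Cb_{(0,1/2)}$ conformally onto the unit disc. We shall see that $\tan\pi\omega_\lambda$ has positive real part on this strip. It is real at $a=\frac14$, so by Herglotz's theorem there is a unique finite non-zero measure $\nu_\lambda$ on $\Tb$ with
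\begin{equation}\label{def:nu}
\tan\pi\omega_\lambda(a)=\int_\Tb\frac{u+\eta(a)}{u-\eta(a)}\,\nu_\lambda(du),\qquad a\in\Cb_{(0,1/2)}.
\end{equation}

\begin{theorem}\label{thm:spectral}
Let $\xi$ be any symmetric L\'evy process. Then $P_te_a\in L^2(\Rb)$ for $t>0$ and $a\in\Cb_{(0,1)}$. There is a unique unitary operator $U$ from $L^2(\Rb)$ onto $L^2\bigl((0,\infty)\times\Tb,d\lambda\,\nu_\lambda(du)\bigr)$ such that, for $t>0$ and $a\in\Cb_{(0,1/2)}$,
\begin{equation}\label{eq:U}
UP_te_a=e^{-\lambda t}\Phi_a,\qquad \Phi_a(\lambda,u):=\frac{\sqrt2\,\cos\bigl(\pi\omega_\lambda(a)\bigr)O_\lambda(a)}{\bigl(u-\eta(a)\bigr)\cos\pi(\frac14-a)},
\end{equation}
and $UHU^{-1}$ is multiplication by $\lambda$. The spectrum of $H$ is $[0,\infty)$ and is purely absolutely continuous. For almost every $\lambda>0$, its multiplicity equals the number, finite or infinite, of connected components of $E_\lambda$.
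\end{theorem}

For monotone exponents the spectrum is simple, and $U$ is an integral transform with an explicit kernel.

\begin{corollary}\label{cor:KL}
Let $\xi$ be symmetric, with $\psi$ strictly increasing and unbounded on $[0,\infty)$. Let $r=r(\lambda)>0$ solve $\psi(r)=\lambda$, and put
\begin{equation}\label{eq:eigen}
\varphi_\lambda(x):=\frac{e^{-x/2}}{\pi}\IntOI\sqrt{\frac{\sinh2\pi r}{\cosh2\pi r+\cosh2\pi y}}\,\cos\bigl(xy-\vartheta_\lambda(y)\bigr)dy.
\end{equation}
The map $f\mapsto\int_\Rb f(x)\varphi_\lambda(x)dx$ extends from $C_c^\infty(\Rb)$ to a unitary operator from $L^2(\Rb)$ onto $L^2((0,\infty),d\lambda)$, which turns $H$ into multiplication by $\lambda$. If also $\IntOI\theta e^{-t\psi(\theta)}d\theta<\infty$, then, for every $x\in\Rb$,
\begin{equation}\label{eq:kernel}
\Eb\bigl[\exp\bigl(-e^x\IPsi(t)\bigr);\,x-\xi_t\in dx'\bigr]=\Bigl(\IntOI e^{-\lambda t}\varphi_\lambda(x)\varphi_\lambda(x')\,d\lambda\Bigr)dx'.
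\end{equation}
\end{corollary}

\begin{remark}
The reason why $H$ can be diagonalised is the following. The two-sided Laplace transform identifies $L^2((1+e^x)dx)$ with the Hardy space of $\Cb_{(0,1/2)}$. The quadratic form of $q+H$ then becomes a Toeplitz form, with symbol $q+\psi$ on one boundary line and $1$ on the other. We do not use this formally, but it leads us to follow the scheme of Rosenblum \cite{Ros65} for self-adjoint Toeplitz operators, whose multiplicity was also found by Ismagilov. See \cite{SY19} for an exposition, where Jensen's inequality is likewise used to prove absolute continuity. Eigenfunction expansions for classes of L\'evy processes killed on leaving a half-line are due to Kwa\'snicki \cite{Kwa11,Kwa25}.
\end{remark}

\subsection{Exponential functionals of processes with completely monotone jumps}

A L\'evy process has completely monotone jumps if its L\'evy measure has a density $p$ such that $p(x)$ and $p(-x)$ are completely monotone on $(0,\infty)$. The drift and the Gaussian part are arbitrary. Suppose that $\xi$ is such a process, and that it is neither deterministic nor compound Poisson. We use two results of Kwa\'snicki \cite[Sections 3--5]{Kwa19}, with his complex variable rotated by a right angle.

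First, $\Psi$ extends holomorphically to the upper half-plane. On each half-circle centred at $0$, one point separates the arc where $\Im(\Psi)>0$, on its right, from the arc where $\Im(\Psi)<0$. This point is real if one of the arcs is empty. These points form a continuous curve $w:[0,\infty)\to\{\Im(z)\ge0\}$, which can be parametrised so that
\[
\Psi(w(\lambda))=-\lambda,\qquad w(0)=0,\qquad |w|\text{ is strictly increasing}.
\]
At real points $\Psi$ is understood as a boundary value. In the notation of \cite{Kwa19}, $w(\lambda_f(r))=i\zeta_f(r)$.

Second, let $\mathfrak h(z,\cdot)$ be the harmonic measure of the upper half-plane seen from $z$, which is $\delta_z$ for real $z$. The bivariate ladder exponents $\kappa_\pm$ of $\xi$ satisfy, for $q>0$ and $0<u<v$,
\begin{equation}\label{eq:Kwa}
\log\frac{\kappa_+(q,v)}{\kappa_+(q,u)}=\IntOI\frac{\mathfrak h\bigl(w(\lambda),(-v,-u)\bigr)}{q+\lambda}d\lambda,\qquad
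\log\frac{\kappa_-(q,v)}{\kappa_-(q,u)}=\IntOI\frac{\mathfrak h\bigl(w(\lambda),(u,v)\bigr)}{q+\lambda}d\lambda.
\end{equation}

Fix real $a\ge0$ and $b>0$ with $a+b<1$. The set
\[
\Lambda:=\{\lambda\ge0:w(\lambda)\in(b+\Zb)\cup(-a+\Zb)\}
\]
is locally finite, since $|w|$ is strictly increasing. Define
\begin{equation}\label{def:chi}
\chi(\lambda):=\mathfrak h\bigl(w(\lambda),(b,1-a)+\Zb\bigr)=\frac1\pi\arg\frac{\sin\pi(a+w(\lambda))}{\sin\pi(b-w(\lambda))}\in[0,1],\qquad\lambda\notin\Lambda.
\end{equation}

\begin{theorem}\label{thm:CM}
In this setting, for all $t>0$,
\begin{equation}\label{eq:CM}
\Eb\bigl[e^{-a\xi_t}\IPsi^{-a-b}(t)\bigr]=\Gamma(1-a-b)F_{a,b}(1)\Bigl(\sum_{\lambda\in\Lambda}c_\lambda e^{-\lambda t}+\IntOI e^{-\lambda t}\varrho(\lambda)d\lambda\Bigr),
\end{equation}
where, with the convention $e^{-\infty}=0$,
\begin{align*}
c_\lambda&=(1+\lambda)\exp\Bigl(-\IntOI\frac{(1+\lambda)\,|\chi(r)-\ind{r>\lambda}|}{|r-\lambda|(1+r)}\,dr\Bigr),\\
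\varrho(\lambda)&=\frac{\sin\pi\chi(\lambda)}{\pi}\exp\Bigl(\mathrm{p.v.}\IntOI\frac{(1+\lambda)\chi(r)}{(r-\lambda)(1+r)}\,dr\Bigr).
\end{align*}
In particular, the left-hand side of \eqref{eq:CM} is completely monotone in $t$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:CM} is restricted to real exponents. These determine the joint law, but we do not obtain a density formula in this class. For general asymmetric processes we claim no expansion over a real spectrum, and \eqref{eq:LK}, a mixture of complex exponentials, takes its place.
\end{remark}

\subsection{Illustrative examples and discussion}

For rational exponents, the function $O_\lambda$ is evaluated by the identity
\begin{equation}\label{eq:gamma}
\exp\Bigl(-\int_\Rb k_a(\theta)\log(\theta^2+\rho^2)d\theta\Bigr)=\frac{\Gamma(a+\rho)}{\Gamma(1-a+\rho)},\qquad\Re(\rho)>0.
\end{equation}
Indeed, by \eqref{eq:series} and \eqref{eq:Fourier} below, the logarithmic derivative in $\rho$ of either side equals $\sum_{n\ge0}\bigl((n+1-a+\rho)^{-1}-(n+a+\rho)^{-1}\bigr)$, and both sides are equivalent to $\rho^{2a-1}$ as $\rho\to\infty$.

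Take first $\psi(\theta)=\theta^2$. Letting $\rho\to\pm ir$ in \eqref{eq:gamma} gives
\[
O_\lambda(a)=\frac{\sqrt{\cosh2\pi r-\cos2\pi a}}{\pi\sqrt2}\,\Gamma(a+ir)\Gamma(a-ir),\qquad \varphi_\lambda(x)=\frac{\sqrt{2\sinh2\pi r}}{\pi}\,\mathrm K_{2ir}\bigl(2e^{x/2}\bigr),
\]
where $\mathrm K$ is the Macdonald function. Hence Corollary \ref{cor:KL} reduces to the Kontorovich--Lebedev transform, and \eqref{eq:kernel} to the spectral form of Yor's formula.

Now add two-sided exponential jumps, so that $\psi(\theta)=\theta^2+c\theta^2/(\theta^2+\beta^2)$ with $c,\beta>0$. Then $\psi(\theta)-\lambda=(\theta^2-r^2)(\theta^2+\rho^2)/(\theta^2+\beta^2)$ with $\rho=\beta\sqrt\lambda/r$, and \eqref{eq:marginal} reads
\[
\Eb\bigl[\IPsi^{-b}(t)\bigr]=\frac{\Gamma(1-b+\beta)}{\pi\Gamma(b)\Gamma(b+\beta)}\IntOI e^{-\lambda t}\cosh(\pi r)\,\frac{\Gamma(b+ir)\Gamma(b-ir)\Gamma(b+\rho)}{\Gamma(1-b+\rho)}\,\frac{d\lambda}{\sqrt\lambda}.
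\]

For the symmetric stable process, $\psi(\theta)=|\theta|^\alpha$ and $r=\lambda^{1/\alpha}$. Formula \eqref{eq:kernel} holds for all $\alpha\in(0,2]$ and $t>0$. The density formula \eqref{eq:density} holds for all $t$ when $\alpha>1$, and for $t>\pi/2$ when $\alpha=1$.

For the continuous-time simple random walk, $\psi(\theta)=1-\cos\theta$. The spectrum of $H$ has infinite multiplicity on $(0,2)$ and is simple on $(2,\infty)$.

Finally, consider Theorem \ref{thm:CM}. For a strictly stable process, $w$ runs along the ray of argument $\pi\Pb(\xi_1>0)$. For a subordinator with Laplace exponent $\phi$ we have $w(\lambda)=-\phi^{-1}(\lambda)$, so $\chi$ only takes the values $0$ and $1$, and $\varrho=0$. With $a=0$, \eqref{eq:CM} is then a series in $e^{-\phi(n)t}$, $n\ge0$, as in \cite{BS21,PSS}. For Brownian motion with drift, $w$ follows a real segment and then a vertical half-line, which produces a finite sum and an integral, as in \cite{Lin04,MC94}. The two previously known types of expansion thus correspond to the parts of $w$ on and off the real axis.

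\section{Proofs}\label{sec:proofs}

We begin with an a priori bound.

\begin{lemma}\label{lem:apriori}
For real $a,b\in[0,1)$ we have $\Mc_t(a,b)\le C(1+t^{-a-b})$, where $C$ depends only on $a$, $b$ and an upper bound for $\sup_{[-1,1]}|\psi|$. The function $\Mc_t(a,b)$ is continuous in $(t,a,b)\in(0,\infty)\times\Cb_{[0,1)}^2$, and holomorphic in each of $a$ and $b$ on $\Cb_{(0,1)}$.
\end{lemma}

\begin{proof}
Let $\tau=\inf\{s:|\xi_s|>1\}$. The maximal inequality of \cite[Section 5.1]{BSW13} states that $\Pb(\tau\le s)\le Cs\sup_{[-1,1]}|\psi|$, with an absolute constant. Hence $\Eb[\tau^{-b}]\le C$. Since $\IPsi(t)\ge e^{-1}\min\{t,\tau\}$, we get $\Eb[\IPsi^{-b}(t)]\le C(1+t^{-b})$, and the same holds for $\hat\Psi$.

Next, $\IPsi(t)\ge\IPsi(t/2)$ and $e^{\xi_t}\IPsi(t)\ge\int_{t/2}^te^{\xi_t-\xi_s}ds$. These two lower bounds are independent, and by time reversal the second has the law of $\IPsih(t/2)$. This gives the estimate. Applied to slightly larger exponents, it provides the uniform integrability needed for the remaining claims.
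\end{proof}

We use the following standard approximation twice. Any $\psi$ is the locally uniform limit of the exponents $\psi_n$ of compound Poisson processes $\xi^{(n)}$ with bounded jumps. These processes converge to $\xi$ in law in the Skorokhod topology, so on a suitable probability space they converge almost surely. In particular, $\xi^{(n)}_s\to\xi_s$ at all continuity points of $\xi$, boundedly on bounded intervals.

\begin{proof}[Proof of Lemma \ref{lem:LT}]
For $a,b\in\Cb_{(0,1)}$ consider the continuous integrable function
\[
g_{a,b}(x):=\frac{e^{-ax}-e^{-(1-b)x}}{1-e^{-x}},\qquad g_{a,b}(0):=1-a-b.
\]
For $x>0$,
\begin{equation}\label{eq:series}
g_{a,b}(x)=\sum_{n\ge0}\bigl(e^{-(n+a)x}-e^{-(n+1-b)x}\bigr),\qquad g_{a,b}(-x)=\sum_{n\ge0}\bigl(e^{-(n+b)x}-e^{-(n+1-a)x}\bigr).
\end{equation}
We integrate termwise and use $\sum_{n\ge0}\bigl((n+v)^{-1}-(n+1-v)^{-1}\bigr)=\pi\cot\pi v$. This gives $\int_\Rb e^{-i\theta x}g_{a,b}(x)dx=2\pi K_{a,b}(\theta)$, and so
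\begin{equation}\label{eq:Fourier}
g_{a,b}(x)=\int_\Rb e^{i\theta x}K_{a,b}(\theta)d\theta.
\end{equation}
Thus $\Eb[g_{a,b}(\xi_t)]-g_{a,b}(0)=\int_\Rb K_{a,b}(e^{-t\psi}-1)d\theta$. Since $|e^{-t\psi}-1|\le t|\psi|$, Fubini's theorem and Frullani's integral yield, for any L\'evy process,
\begin{equation}\label{eq:Ftime}
F_{a,b}(q)=q^{a+b-1}\exp\Bigl(\IntOI e^{-qt}\bigl(\Eb[g_{a,b}(\xi_t)]-g_{a,b}(0)\bigr)\frac{dt}{t}\Bigr).
\end{equation}

Assume now that $\xi$ is a compound Poisson process with jumps bounded by $\delta$, and let $N_t$ count its jumps. Then $\Psi$ is entire and $|\xi_s|\le\delta N_t$ for $s\le t$. Fix $a\in\Cb_{(0,1)}$. For $z\in\Cb_{(0,3)}$ put
\[
m_z(t):=\Eb\bigl[e^{-a\xi_t}\IPsi^{z-1}(t)\bigr],\qquad \gamma_z(x):=e^{-ax}\frac{1-e^{-zx}}{1-e^{-x}}.
\]
We have $|m_z(t)|\le t^{\Re(z)-1}\Eb[e^{3\delta N_t}]$, $|\gamma_z(x)|\le|z|e^{5|x|}$ and $\gamma_z(0)=z$. Hence
\[
\bigl|\Eb[\gamma_z(\xi_t)]-z\bigr|\le2|z|\,\Eb\bigl[N_te^{5\delta N_t}\bigr]\le C|z|te^{Ct}.
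\]
Therefore, for all large $q$, the functions
\[
L(z):=\frac1{\Gamma(z)}\IntOI e^{-qt}m_z(t)dt,\qquad L^*(z):=q^{-z}\exp\Bigl(\IntOI e^{-qt}\bigl(\Eb[\gamma_z(\xi_t)]-z\bigr)\frac{dt}t\Bigr)
\]
are holomorphic on $\Cb_{(0,3)}$, and the last integral has modulus at most $|z|$. By Stirling's formula,
\begin{equation}\label{eq:growth}
|L(z)/L^*(z)|\le Ce^{(\pi/2+1)|\Im(z)|},\qquad z\in\Cb_{[1,2]}.
\end{equation}

Let $z\in\Cb_{(0,2)}$. From $\IPsi^z(t)=z\int_0^t(\IPsi(t)-\IPsi(s))^{z-1}e^{-\xi_s}ds$ and the independence of increments,
\[
m_{z+1}(t)=z\int_0^te^{s\Psi(-a-z)}m_z(t-s)ds,\qquad\text{so that}\qquad L(z+1)=\frac{L(z)}{q-\Psi(-a-z)}.
\]
Since $\gamma_{z+1}(x)-\gamma_z(x)=e^{-(a+z)x}$, Frullani's integral shows that $L^*$ satisfies the same recurrence. Also $L(1)=L^*(1)=1/(q-\Psi(-a))$. So $L/L^*$ extends to an entire function of period $1$, that is, to a holomorphic function of $e^{2\pi iz}\in\Cb\setminus\{0\}$. By \eqref{eq:growth} and $\pi/2+1<2\pi$, its singularities at $0$ and $\infty$ are removable. Hence $L=L^*$.

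For $z=1-a-b$ we have $\gamma_z=g_{a,b}$, so \eqref{eq:Ftime} gives \eqref{eq:LT} for large $q$. Both sides of \eqref{eq:LT} are holomorphic in $\Re(q)>0$, the left one by Lemma \ref{lem:apriori}. The identity therefore holds for all $q>0$.

For general $\xi$, use the approximation $\xi^{(n)}$. The bound of Lemma \ref{lem:apriori} is uniform in $n$. Applied to slightly larger exponents it gives uniform integrability, so the moments \eqref{def:M} converge for each $t$. As $\Re(a+b)<1$, it also gives dominated convergence on the left of \eqref{eq:LT}. On the right we use $|\psi_n(\theta)|\le C(1+\theta^2)$. Finally, the case $a=0$ follows by dominated convergence on the left of \eqref{eq:LT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LK}]
Take $a=\alpha-i\gamma$, $b=\bar a$ and $m=1-2\alpha$. Then $K_{a,b}(\theta)=2k_\alpha(\theta-\gamma)$, and the left-hand side of \eqref{eq:LK} is $t^{2\alpha}\Mc_t(a,b)$. The gamma random measure with shape measure $2k_\alpha(\theta)d\theta$ equals $TD_\alpha$, where $T$ is Gamma$(m)$ distributed and independent of $D_\alpha$. Its Laplace functional is
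\[
\Eb\Bigl[\exp\Bigl(-T\int f\,dD_\alpha\Bigr)\Bigr]=\exp\Bigl(-\int_\Rb2k_\alpha\log(1+f)\,d\theta\Bigr)
\]
for $f$ of polynomial growth with $\Re(f)\ge0$. For $q>1$ and $f=q-1+\psi(\gamma+\cdot)$ this says that
\[
F_{a,b}(q)=\frac1{\Gamma(m)}\IntOI e^{-qt}t^{m-1}\Eb\Bigl[\exp\Bigl(-t\int_\Rb\psi(\gamma+\theta)D_\alpha(d\theta)\Bigr)\Bigr]dt,
\]
which is a form of the Cifarelli--Regazzini identity \cite{CR90}. We compare it with \eqref{eq:LT} and conclude by the uniqueness of Laplace transforms of continuous functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SA}]
First let $\xi$ be a compound Poisson process with jump rate $c$, let $\xi'$ be an independent copy, and fix $x\in\Rb$. Construct, from one jump to the next, continuous piecewise linear clocks $u,v$ with $u(0)=v(0)=0$ and right derivatives
\[
u'(r)=\sigma(x+\tilde\xi_r),\qquad v'(r)=1-\sigma(x+\tilde\xi_r),\qquad\text{where}\quad\tilde\xi_r:=\xi_{u(r)}+\xi'_{v(r)}.
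\]

We claim that $\tilde\xi$ has the law of $\xi$. Suppose that, at time $0$ or just after a jump of $\tilde\xi$, the residual waiting times of $\xi$ and $\xi'$ are independent exponential variables of rate $c$, independent of the past. Until the next jump the clocks run at constant speeds $p$ and $1-p$, which are determined by the past. The time to that jump is the minimum of independent exponential variables of rates $cp$ and $c(1-p)$, so it is exponential of rate $c$. Whichever process makes the jump, its size is independent of all this and has the jump law of $\xi$. By lack of memory, the residual waiting times then have the assumed law again. The claim follows by induction. In particular, $u(t)=\int_0^t\sigma(x+\tilde\xi_r)dr$ has the law of $G_t(x)$.

The identity $\sigma(y)/(1-\sigma(y))=e^y$ separates the variables:
\[
e^{-\xi_{u(r)}}u'(r)=e^xe^{\xi'_{v(r)}}v'(r).
\]
Since $u(t)+v(t)=t$, integration gives $\IPsi(u(t))=e^x\IPsih(t-u(t))$, where $\IPsih$ is built from $\xi'$. Both functionals are strictly increasing, and therefore
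\begin{equation}\label{eq:SAcdf}
\Pb\bigl(G_t^{-1}(s)\ge x\bigr)=\Pb\bigl(G_t(x)\le s\bigr)=\Pb\bigl(\IPsi(s)\ge e^x\IPsih(t-s)\bigr).
\end{equation}
As $x$ is arbitrary, this is \eqref{eq:SA}.

For general $\xi$, use the approximation $\xi^{(n)}$. The exponential functionals converge almost surely. So does $G_t(x)$ for every $x$, and hence, by strict monotonicity, $G_t^{-1}(s)$. Thus \eqref{eq:SA} and \eqref{eq:SAcdf} hold for all L\'evy processes.

Finally, put $A_s=\int_0^se^{\xi_r-\xi_s}dr$ and $A'_s=\int_s^te^{\xi_r-\xi_s}dr$. These variables are independent. The first has the law of $\IPsi(s)$, by time reversal, and the second that of $\IPsih(t-s)$. Since $R_t(s)=A_s/(A_s+A_s')$, the last probability in \eqref{eq:SAcdf} equals $\Pb(R_t(s)\ge\sigma(x))$. This is \eqref{eq:SA2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arcsine}]
The variable in \eqref{eq:arcsine} is $G_t(\sigma^{-1}(B))$. By \eqref{eq:SA2}, it has the law of $R_t^{-1}(B)$. Given $\xi$, the latter has the density
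\[
\frac{\sin\pi z}{\pi}R_t(s)^{-z}\bigl(1-R_t(s)\bigr)^{z-1}R_t'(s)=\frac{\sin\pi z}{\pi}A_s^{-z}(A_s')^{z-1},
\]
because $R_t'(s)=1/(A_s+A_s')$. Taking expectations proves \eqref{eq:arcsine}. If $\xi$ is symmetric and $z=\frac12$, it follows that the convolution of $\Eb[\IPsi^{-1/2}(\cdot)]$ with itself equals $\pi$. Its Laplace transform is then $\sqrt{\pi/q}$. This gives \eqref{eq:PSS2}, and with it the arcsine density.
\end{proof}

We proceed to the symmetric case. For $a=\alpha+iy\in\Cb_{(0,1)}$ we have $\Re(\cot\pi(a+i\theta))=2k_\alpha(\theta+y)$, and hence
\begin{equation}\label{eq:Rek}
\Re(k_a(\theta))=\tfrac12\bigl(k_\alpha(\theta+y)+k_\alpha(\theta-y)\bigr).
\end{equation}

\begin{lemma}\label{lem:O}
Let $\xi$ be symmetric and $t>0$. Then $\sup_\lambda|\omega_\lambda(a)|$ and $\IntOI e^{-\lambda t}|O_\lambda(a)|^2d\lambda$ are locally bounded in $a\in\Cb_{(0,1)}$. Consequently, $a\mapsto O_\cdot(a)$ is holomorphic with values in $L^2(e^{-\lambda t}d\lambda)$.
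\end{lemma}

\begin{proof}
The first bound holds because $|\omega_\lambda(a)|\le\int_\Rb|k_a|$. By \eqref{eq:Rek}, $\Re(k_a)=(\frac12-\alpha)p_a$, where $p_a$ is a probability density, defined by continuity when $\alpha=\frac12$. It satisfies $p_a(\theta)\le Ce^{-2\pi|\theta|}$ locally uniformly in $a$. By Jensen's inequality,
\[
|O_\lambda(a)|^2=\exp\Bigl(\int_\Rb p_a\log\bigl(|\psi-\lambda|^{2\alpha-1}\bigr)d\theta\Bigr)\le\int_\Rb p_a(\theta)|\psi(\theta)-\lambda|^{2\alpha-1}d\theta.
\]
As $|2\alpha-1|<1$, we have $\IntOI e^{-\lambda t}|\psi(\theta)-\lambda|^{2\alpha-1}d\lambda\le C(1+\psi(\theta))$, locally uniformly in $\alpha$. This proves the second bound. A family of functions which is pointwise holomorphic and locally bounded in $L^2$ is holomorphic in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
We treat both formulae at once by setting $k_0(\theta)d\theta:=\frac12\delta_0(d\theta)$. Then $\omega_\lambda(0)=\frac12$ and $O_\lambda(0)=\lambda^{-1/2}$, so \eqref{eq:marginal} is the case $a=0$ of \eqref{eq:joint}.

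First let $a\in[0,\frac12)$ and $b\in(0,\frac12)$ be real. Then $k(d\theta):=(k_a+k_b)d\theta$ is a positive measure of mass $m=1-a-b\in(0,1)$. Since $\psi$ is even,
\[
F(q):=F_{a,b}(q)=\exp\Bigl(-\int_\Rb\log\bigl(q+\psi(\theta)\bigr)k(d\theta)\Bigr).
\]
For $a=0$ this follows by letting $a\downarrow0$: the mass of $k_a$ tends to $\frac12$, while $k_a(\theta)\le Cae^{-2\pi|\theta|}$ outside any neighbourhood of $0$.

Because $\psi\ge0$, the function $F$ is holomorphic on $\Cb\setminus(-\infty,0]$. It is positive on $(0,\infty)$, tends to $0$ at $+\infty$, and has argument in $(-\pi m,0)$ on the upper half-plane. It is therefore a Stieltjes function, see \cite[Chapter 7]{SSV12}:
\begin{equation}\label{eq:Stieltjes}
F(q)=\int_{[0,\infty)}\frac{\mu(d\lambda)}{q+\lambda},\qquad \mu(d\lambda)=\lim_{\varepsilon\downarrow0}\Bigl(-\frac1\pi\Im\bigl(F(-\lambda+i\varepsilon)\bigr)d\lambda\Bigr)\quad\text{vaguely on }\Rb.
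\end{equation}
By Jensen's inequality,
\[
|F(-\lambda+i\varepsilon)|\le\frac1m\int_\Rb|\psi(\theta)-\lambda|^{-m}k(d\theta),
\]
and the right-hand side is locally integrable in $\lambda\in\Rb$ since $m<1$. For $\lambda<0$ the limit of $F(-\lambda+i\varepsilon)$ is real. For almost every $\lambda>0$, the function $\log|\psi-\lambda|$ is $k$-integrable, and $\log(\psi-\lambda+i\varepsilon)\to\log|\psi-\lambda|+i\pi\ind{\psi<\lambda}$ in $L^1(k)$. Hence
\[
F(-\lambda+i\varepsilon)\to O_\lambda(a)O_\lambda(b)e^{-i\pi(\omega_\lambda(a)+\omega_\lambda(b))}.
\]
By dominated convergence, $\mu$ is absolutely continuous, with density
\[
\frac1\pi\sin\bigl(\pi\omega_\lambda(a)+\pi\omega_\lambda(b)\bigr)O_\lambda(a)O_\lambda(b).
\]
By \eqref{eq:LT}, \eqref{eq:Stieltjes} and continuity in $t$,
\begin{equation}\label{eq:Mmu}
\Mc_t(a,b)=\Gamma(1-a-b)\int_{[0,\infty)}e^{-\lambda t}\mu(d\lambda),\qquad t>0.
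\end{equation}
This proves the theorem for the real parameters considered.

By Lemma \ref{lem:O} and the Cauchy--Schwarz inequality, the integral in \eqref{eq:joint} converges absolutely and is holomorphic on $\Cb_{(0,1)}^2$. The same applies to the part $\lambda>1$ of the integral in \eqref{eq:marginal}. For the remaining part, let $b$ range over a compact subset of $\Cb_{(0,1)}$, and choose $\beta>2$ such that $\beta|\Re(b)-\frac12|<1$ on this set. As in Lemma \ref{lem:O}, Jensen's inequality gives
\[
\int_0^1|O_\lambda(b)|^\beta d\lambda\le\int_\Rb p_b(\theta)\int_0^1|\psi(\theta)-\lambda|^{\beta(\Re(b)-1/2)}d\lambda\,d\theta\le C.
\]
The exponent conjugate to $\beta$ is less than $2$. By H\"older's inequality, the part $\lambda\le1$ therefore converges absolutely and is holomorphic in $b$ as well. In view of Lemma \ref{lem:apriori}, analytic continuation completes the proof.
\end{proof}

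\begin{proof}[Proof of Corollary \ref{cor:density}]
For $y>0$ we have $0<s_y<\frac12$ and $\int_\Rb s_y=y$, while $|\Gamma(\frac12-iy)|\le\sqrt{2\pi}e^{-\pi y/2}$. Thus
\[
\IntOI\bigl|\Gamma\bigl(\tfrac12-iy\bigr)\bigr|\cosh\Bigl(\pi\int_{E_\lambda}s_y\Bigr)dy\le C\IntOI e^{-\pi y/2+\pi\min\{y,|E_\lambda|/2\}}dy\le Ce^{\pi|E_\lambda|/4}.
\]
Since $|E_\lambda|$ is non-decreasing, the assumption shows that \eqref{eq:density} converges absolutely. By \eqref{eq:marginal}, the function $y\mapsto\Eb[\IPsi^{-1/2-iy}(t)]$ is then integrable. Mellin inversion gives the continuous density
\[
f_t(x)=\frac1{2\pi\sqrt x}\int_\Rb x^{iy}\,\Eb\bigl[\IPsi^{-1/2-iy}(t)\bigr]dy.
\]
Inserting \eqref{eq:marginal} and pairing $y$ with $-y$ yields \eqref{eq:density}. If $\psi(\theta)/\theta\to\infty$, then $|E_\lambda|$ is finite and $\mathrm o(\lambda)$ at infinity, so the assumption holds for all $t$.
\end{proof}

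\begin{proof}[Proof of Theorem \ref{thm:spectral}]
\emph{Step 1: a total family.} The kernel of $P_t$ is non-negative and symmetric with respect to Lebesgue measure. For real $a,b\in(0,1)$ and $s,t>0$, Tonelli's theorem therefore gives
\begin{equation}\label{eq:Gram}
\int_\Rb P_te_a\,P_se_b\,dx=\int_\Rb e^{(a+b)x}\Eb\bigl[e^{-a\xi_{t+s}}\exp\bigl(-e^x\IPsi(t+s)\bigr)\bigr]dx=\Gamma(a+b)\Mc_{t+s}(a,b).
\end{equation}
Since $|P_te_a|\le P_te_{\Re(a)}$, the map $a\mapsto P_te_a$ is holomorphic from $\Cb_{(0,1)}$ to $L^2(\Rb)$, and \eqref{eq:Gram} holds for all $a,b\in\Cb_{(0,1)}$.

Let $f$ be orthogonal to $P_te_a$ for all $t>0$ and $a\in\Cb_{(0,1/2)}$. By symmetry, $\int_\Rb e^{ax}\overline{P_tf(x)}dx=0$, and this integral converges absolutely. Uniqueness of Fourier transforms gives $P_tf=0$. Letting $t\downarrow0$, we get $f=0$. So these vectors are total in $L^2(\Rb)$.

\emph{Step 2: the measures $\nu_\lambda$.} Let $a=\alpha+iy\in\Cb_{(0,1/2)}$. By \eqref{eq:Rek} and the symmetry of $E_\lambda$,
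\[
2\Re(\omega_\lambda(a))=\int_{E_\lambda}2k_\alpha(\theta-y)d\theta.
\]
Here $2k_\alpha(\theta-y)$ is the Poisson kernel of $\Cb_{(0,1/2)}$ at the boundary point $i\theta$. Thus $2\Re(\omega_\lambda)$ is the harmonic measure of the boundary set $iE_\lambda$. As $E_\lambda$ is a neighbourhood of $0$, we have $0<\Re(\omega_\lambda)<\frac12$. Consequently $\cos\pi\omega_\lambda\ne0$, and $h_\lambda:=\tan\pi\omega_\lambda$ satisfies
\begin{equation}\label{eq:Reh}
\Re(h_\lambda)=\tfrac12\sin\bigl(2\pi\Re(\omega_\lambda)\bigr)\,|1+h_\lambda^2|>0.
\end{equation}
This justifies \eqref{def:nu}. The Fourier coefficients of $\nu_\lambda$ are given by the Taylor coefficients of $h_\lambda\circ\eta^{-1}$, so $\nu_\lambda$ depends measurably on $\lambda$.

By Fatou's theorem, at almost every point of $\Tb$ the function $h_\lambda\circ\eta^{-1}$ has a finite radial limit, and the harmonic measure tends to $0$ or $1$. By \eqref{eq:Reh}, the Poisson integral of $\nu_\lambda$ tends to $0$ almost everywhere. Hence $\nu_\lambda$ is singular.

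\emph{Step 3: isometry.} For $a,b\in\Cb_{(0,1/2)}$, formula \eqref{def:nu} gives
\[
h_\lambda(a)+\overline{h_\lambda(b)}=\int_\Tb\frac{2\bigl(1-\eta(a)\overline{\eta(b)}\bigr)\,\nu_\lambda(du)}{(u-\eta(a))\overline{(u-\eta(b))}},
\qquad\text{where}\quad
1-\eta(a)\overline{\eta(b)}=\frac{\sin\pi(a+\bar b)}{\cos\pi(\frac14-a)\cos\pi(\frac14-\bar b)}.
\]
The functions $\omega_\lambda$ and $O_\lambda$ commute with complex conjugation, and $\sin(x+y)=(\tan x+\tan y)\cos x\cos y$. It follows that
\[
\int_\Tb\Phi_a\overline{\Phi_b}\,d\nu_\lambda=\frac{\sin\bigl(\pi\omega_\lambda(a)+\pi\omega_\lambda(\bar b)\bigr)}{\sin\pi(a+\bar b)}O_\lambda(a)O_\lambda(\bar b).
\]
Combining this with \eqref{eq:Gram}, \eqref{eq:joint} and the reflection formula for the gamma function, we obtain
\[
\langle P_te_a,P_se_b\rangle=\IntOI e^{-\lambda(t+s)}\int_\Tb\Phi_a\overline{\Phi_b}\,d\nu_\lambda\,d\lambda.
\]
By Step 1, \eqref{eq:U} therefore defines a unique isometry $U$ on $L^2(\Rb)$. The relation $UP_s=e^{-\lambda s}U$ holds on the total family, and hence everywhere.

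\emph{Step 4: surjectivity.} Let $v$ be orthogonal to all $e^{-\lambda t}\Phi_a$. By uniqueness of Laplace transforms, for almost every $\lambda$ we have $v(\lambda,\cdot)\in L^2(\nu_\lambda)$ and $\int_\Tb\Phi_a\bar v\,d\nu_\lambda=0$ for all $a$ in a countable dense subset of $\Cb_{(0,1/2)}$. The factors of $\Phi_a$ which do not depend on $u$ are non-zero, so
\[
\int_\Tb\frac{\overline{v(\lambda,u)}}{u-z}\,\nu_\lambda(du)=0,\qquad|z|<1.
\]
Thus $\int_\Tb u^{-n}\bar v\,d\nu_\lambda=0$ for all $n\ge1$. By the theorem of F. and M. Riesz, the measure $\bar v\,d\nu_\lambda$ is absolutely continuous. By Step 2 it is also singular, so it vanishes. Hence $v=0$ and $U$ is unitary.

It follows that $H$ is unitarily equivalent to multiplication by $\lambda$ on the direct integral of the non-trivial spaces $L^2(\nu_\lambda)$ with respect to Lebesgue measure on $(0,\infty)$. Its spectrum is therefore $[0,\infty)$, is purely absolutely continuous, and has multiplicity $\dim L^2(\nu_\lambda)$.

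\emph{Step 5: multiplicity.} As $\nu_\lambda$ is singular, it consists of exactly $n$ atoms if and only if $h_\lambda\circ\eta^{-1}$ is rational of degree $n$. This is equivalent to the same property of
\[
Q:=e^{2\pi i\omega_\lambda}\circ\eta^{-1}=\frac{1+ih_\lambda}{1-ih_\lambda}\circ\eta^{-1}.
\]
By Step 2, $\pi^{-1}\arg Q$ is the harmonic measure of $\eta(iE_\lambda)$ in the disc.

Suppose that $E_\lambda$ coincides, up to a null set, with a union $J$ of $n$ open intervals with disjoint closures. Then $\eta(iJ)$ consists of $n$ arcs of a half-circle, with $2n$ distinct endpoints $u_j,u_j'$. The formula for the harmonic measure of an arc gives $Q(z)=c\prod_{j=1}^n(z-u_j')/(z-u_j)$, which has degree $n$. Conversely, suppose that $Q$ is rational. Its boundary values are real, change sign finitely often, and are negative precisely on $\eta(iE_\lambda)$, up to a null set. So $E_\lambda$ coincides with such a $J$ up to a null set.

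It remains to remove the null set. If $E_\lambda$ and $J$ are as above, then $E_\lambda\subset J$ because $E_\lambda$ is open, and $\psi\le\lambda$ on $J$ by continuity. Hence either $E_\lambda=J$, or $\lambda$ is a local maximum value of $\psi$. There are only countably many such values, since each is the maximum of $\psi$ over an interval with rational endpoints. For all other $\lambda$, therefore, $\dim L^2(\nu_\lambda)$ is the number of components of $E_\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:KL}]
Here $E_\lambda=(-r,r)$. For real $a\in(0,\frac12)$, the derivative in $r$ of $\pi^{-1}\arctan(\tanh\pi r\cot\pi a)$ is $2k_a(r)$. Therefore
\[
h_\lambda(a)=\tanh\pi r\,\cot\pi a=\tanh\pi r\,\frac{1+\eta(a)}{1-\eta(a)},\qquad\text{that is,}\qquad\nu_\lambda=\tanh(\pi r)\delta_1.
\]
So $Vf(\lambda):=\sqrt{\tanh\pi r}\,Uf(\lambda,1)$ is a unitary map onto $L^2((0,\infty),d\lambda)$ which diagonalises $H$. Since $(1-\eta(a))\cos\pi(\frac14-a)=\sqrt2\sin\pi a$, formula \eqref{eq:U} becomes
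\begin{equation}\label{eq:V}
VP_te_a(\lambda)=e^{-\lambda t}\tilde\varphi_\lambda(a),\qquad\tilde\varphi_\lambda(a):=\sqrt{\frac{\sinh2\pi r}{\cosh2\pi r-\cos2\pi a}}\,O_\lambda(a).
\end{equation}
The square root is holomorphic on $\Cb_{(0,1)}$ and bounded in $r$, locally uniformly in $a$. By Lemma \ref{lem:O} and analytic continuation, \eqref{eq:V} holds on all of $\Cb_{(0,1)}$.

Let $f\in C_c^\infty(\Rb)$, $a=\frac12+iy$ and $\check f(a)=\int_\Rb e^{-ax}f(x)dx$. By Fourier inversion,
\[
P_tf=\frac1{2\pi}\int_\Rb\check f(a)P_te_a\,dy.
\]
This integral converges in $L^2(\Rb)$, because $\|P_te_a\|\le\|P_te_{1/2}\|$ and $\check f$ decays rapidly. Applying $V$ and then Fubini's theorem, we get
\[
Vf(\lambda)=\frac1{2\pi}\int_\Rb\check f(a)\tilde\varphi_\lambda(a)dy=\int_\Rb f(x)\Bigl(\frac1{2\pi}\int_\Rb e^{-ax}\tilde\varphi_\lambda(a)dy\Bigr)dx.
\]
As $\vartheta_\lambda$ is odd, the inner integral is the function $\varphi_\lambda(x)$ of \eqref{eq:eigen}.

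The square root in \eqref{eq:eigen} is at most $\min\{1,e^{\pi(r-y)}\}$. Hence $\varphi_\lambda$ is continuous and $|\varphi_\lambda(x)|\le(1+r)e^{-x/2}$. By Fubini's theorem, the additional assumption is equivalent to $\IntOI e^{-\lambda t}(1+r(\lambda))^2d\lambda<\infty$. So the integral in \eqref{eq:kernel} converges absolutely to a continuous function $p_t(x,x')$. For $f,g\in C_c^\infty(\Rb)$,
\[
\langle P_tf,g\rangle=\IntOI e^{-\lambda t}Vf\,\overline{Vg}\,d\lambda=\int_\Rb\int_\Rb p_t(x,x')f(x')\overline{g(x)}\,dx'dx.
\]
Since $P_tf$ is continuous, $P_tf(x)=\int_\Rb p_t(x,x')f(x')dx'$ for every $x$. This is \eqref{eq:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
By Fristedt's formula, the left-hand sides in \eqref{eq:Kwa} equal
\[
\IntOI e^{-qt}\,\Eb\bigl[e^{-u|\xi_t|}-e^{-v|\xi_t|};\,\pm\xi_t>0\bigr]\frac{dt}t.
\]
Inverting the Laplace transforms, we find that for almost every $t$
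\[
\Eb\bigl[e^{-u\xi_t}-e^{-v\xi_t};\,\xi_t>0\bigr]=t\IntOI e^{-rt}\,\mathfrak h\bigl(w(r),(-v,-u)\bigr)dr,
\]
and similarly for $\xi_t<0$, with the interval $(u,v)$.

Let $a>0$, and apply these identities to the terms of \eqref{eq:series}, which are positive. The intervals which occur are $(-n-1+b,-n-a)$ and $(n+b,n+1-a)$ for $n\ge0$. Their union is $(b,1-a)+\Zb$. Since $\xi$ is not a compound Poisson process, $\Pb(\xi_t=0)=0$ for almost every $t$. Thus $\Eb[g_{a,b}(\xi_t)]=t\IntOI e^{-rt}\chi(r)dr$ for almost every $t$. With $F=F_{a,b}$, formula \eqref{eq:Ftime} now gives
\begin{equation}\label{eq:Fchi}
\frac{F(q)}{F(1)}=\exp\Bigl(\IntOI\bigl(e^{-qt}-e^{-t}\bigr)\Eb[g_{a,b}(\xi_t)]\frac{dt}t\Bigr)=\exp\Bigl(\IntOI\Bigl(\frac1{q+r}-\frac1{1+r}\Bigr)\chi(r)dr\Bigr).
\end{equation}
Letting $a\downarrow0$, the equality of the outer terms extends to $a=0$ by monotone convergence.

Set $\chi=0$ on $(-\infty,0)$. By \eqref{eq:Fchi}, $F$ extends holomorphically to $\Cb\setminus(-\infty,0]$, and $-\pi^{-1}\arg F(-\lambda+i\varepsilon)$ is the Poisson integral of $\chi$ at $\lambda+i\varepsilon$. This lies in $[0,1]$. Moreover $F(+\infty)=0$ by \eqref{eq:LT}. So \eqref{eq:Stieltjes} and \eqref{eq:Mmu} hold again, and it remains to identify $\mu$.

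The density of the absolutely continuous part of $\mu$ is $-\pi^{-1}\Im(F(-\lambda+i0))$. By the Sokhotski--Plemelj formula, it equals $F(1)\varrho(\lambda)$ almost everywhere.

Next, let $\lambda_0\in[0,\infty)\setminus\Lambda$. Then $\chi$ is continuous at $\lambda_0$. This includes $\lambda_0=0$, because in that case $a>0$ and $\chi(0)=0$. Hence $\tilde F:=e^{i\pi\chi(\lambda_0)}F$ satisfies $|\arg\tilde F|<\pi/4$ in an upper half-disc centred at $-\lambda_0$. In this half-disc, $|F|^{3/2}\le C\,\Re(\tilde F^{3/2})$. The majorant is a positive harmonic function, so its integrals over horizontal segments in a smaller half-disc are bounded. Thus $F(-\lambda+i\varepsilon)$ is bounded in $L^{3/2}$ near $\lambda_0$, uniformly for small $\varepsilon$, and $\mu$ is absolutely continuous there. The singular part of $\mu$ is therefore carried by the countable set $\Lambda$.

Finally, $\mu(\{\lambda\})=\lim_{\varepsilon\downarrow0}\varepsilon|F(-\lambda+i\varepsilon)|$. Using $\int_\lambda^\infty\bigl(\frac1{q+r}-\frac1{1+r}\bigr)dr=\log\frac{1+\lambda}{q+\lambda}$ in \eqref{eq:Fchi}, we get
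\[
\varepsilon|F(-\lambda+i\varepsilon)|=F(1)(1+\lambda)\exp\Bigl(\IntOI\Bigl(\frac{r-\lambda}{(r-\lambda)^2+\varepsilon^2}-\frac1{1+r}\Bigr)\bigl(\chi(r)-\ind{r>\lambda}\bigr)dr\Bigr).
\]
Since $(r-\lambda)(\chi(r)-\ind{r>\lambda})\le0$, we may use monotone convergence on $|r-\lambda|\le1$ and dominated convergence elsewhere. The limit is $F(1)c_\lambda$. Together with \eqref{eq:Mmu}, this proves \eqref{eq:CM}.
\end{proof}

\end{document}
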